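\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\sf\alph*)},topsep=3pt,leftmargin=*,itemsep=3pt}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hol}{\mathcal H}
\newcommand{\CT}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The analytic Poincar\'e inequality in $L^1$]
{On the analytic Poincar\'e inequality in $L^1$\\ for arbitrary plane domains}
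\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30H20, 46E35, 47G10, 30E20}
\keywords{Analytic Poincar\'e inequality, integration operator, Bergman space, isoperimetric inequality, Zygmund class}

\begin{abstract}
Hamilton proved in 1986 that, for $1<p<\infty$, a plane domain supports the $L^p$ Poincar\'e inequality as soon as it does so for analytic functions. In 1997 Stanoyevitch and Stegenga reached $p=1$ for finitely connected domains. We settle the remaining case in the negative: there is a bounded domain on which every analytic function with integrable derivative is square integrable, while some function with integrable gradient belongs to no $L^s$, $s>0$. We also determine the exact effect of the connectivity. Among domains with at most $m$ complementary components, the largest quotient of the $L^1$ Poincar\'e constant by its analytic counterpart is comparable to $\sqrt{\log(m+1)}$. The same holds for the Sobolev--Poincar\'e inequalities from $L^1$ to $L^q$, $1\le q\le2$.
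\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a domain of finite area $|\Omega|$. We write $\Hol(\Omega)$ for the space of analytic functions on $\Omega$, $dA$ for planar Lebesgue measure, and $A^p(\Omega)=\Hol(\Omega)\cap L^p(\Omega)$ for the Bergman space. The open disc with center $z$ and radius $r$ is $D(z,r)$, and $\D=D(0,1)$. The \emph{complementary components} of $\Omega$ are the components of $\widehat\C\setminus\Omega$, where $\widehat\C$ is the Riemann sphere.

For $1\le p<\infty$, the domain supports the \emph{Poincar\'e inequality} if
\begin{equation}\label{eq:P}
\inf_{c\in\R}\|u-c\|_{L^p(\Omega)}\le C\|\nabla u\|_{L^p(\Omega)}
\qquad(u\in W^{1,1}_{\rm loc}(\Omega)\text{ real}),
\end{equation}
and it supports the \emph{analytic Poincar\'e inequality} if
\begin{equation}\label{eq:AP}
\inf_{c\in\C}\|F-c\|_{L^p(\Omega)}\le C\|F'\|_{L^p(\Omega)}
\qquad(F\in\Hol(\Omega)).
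\end{equation}
By the mean value property, one may take $c=F(z_0)$ in \eqref{eq:AP}, for any fixed $z_0\in\Omega$, at the cost of changing $C$. Thus \eqref{eq:AP} says that the integration operator
\[
Jf(z):=\int_{z_0}^z f(\zeta)\,d\zeta
\]
is bounded into $A^p(\Omega)$ from its natural domain, the functions of $A^p(\Omega)$ without periods.

Clearly \eqref{eq:P} implies \eqref{eq:AP}. Hummel \cite{Hu} showed that \eqref{eq:AP} may fail on a bounded simply connected domain, and Axler and Shields \cite{AS} related it, for $p=2$, to the univalent multipliers of the Dirichlet space. More recently, it has been used in the stability theory of phase retrieval \cite{ADGY}. The basic fact about \eqref{eq:AP} is the following converse. Part a) is due to Hamilton \cite{Ha}, and part b) to Stanoyevitch and Stegenga \cite{SS}.

\begin{lettertheorem}\label{th:A}
On a domain of finite area, \eqref{eq:P} and \eqref{eq:AP} are equivalent in each of the following cases:
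\begin{enumerate}
\item $1<p<\infty$.
\item $p=1$ and the domain is finitely connected.
\end{enumerate}
\end{lettertheorem}

For the analogous problem with $p=\infty$ on simply connected domains, see \cite{SSV}. Topology plays no role in part a). Indeed, let $v$ be the solution of $\overline\partial v=\one_\Omega\overline\partial u$ given by the Cauchy transform. Then $u-v$ is analytic on $\Omega$, and $v$ and $\nabla v$ are controlled in $L^p(\Omega)$ by $\nabla u$, because the Beurling transform is bounded on $L^p$. This argument breaks down in $L^1$, and Theorem~\ref{th:A} leaves one case undecided which, as far as we know, has remained open:

\begin{quote}
\emph{For $p=1$, does the analytic Poincar\'e inequality imply the Poincar\'e inequality on every domain of finite area?}
\end{quote}

For $p=1$, inequality \eqref{eq:P} is equivalent to a relative isoperimetric inequality \cite{Maz}. So the question is whether analytic functions detect every bottleneck of a plane domain. We show that they do not.

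\begin{theorem}\label{th:example}
There is a domain $\Omega$, obtained by removing from $\D$ a sequence of pairwise disjoint closed Jordan regions which have piecewise analytic boundaries and accumulate only at the point $1$, such that:
\begin{enumerate}
\item There is a constant $C$ with
\[
\inf_{c\in\C}\|F-c\|_{L^2(\Omega)}\le C\|F'\|_{L^1(\Omega)}\qquad(F\in\Hol(\Omega)).
\]
In particular, \eqref{eq:AP} holds for $p=1$, and $J$ is even compact in this case.
\item Some locally Lipschitz function $u$ on $\Omega$ satisfies $\nabla u\in L^1(\Omega)$ and $u\notin L^s(\Omega)$ for every $s>0$. In particular, \eqref{eq:P} fails for $p=1$.
\end{enumerate}
\end{theorem}

Our second theorem gives the exact rate at which Theorem~\ref{th:A} b) degenerates with the connectivity. For $1\le q\le2$, let $P_q(\Omega)$ and $P^a_q(\Omega)$ be the best constants, possibly infinite, in
\begin{align*}
\inf_{c\in\R}\|u-c\|_{L^q(\Omega)}&\le P_q(\Omega)\,\|\nabla u\|_{L^1(\Omega)}
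&&(u\in W^{1,1}_{\rm loc}(\Omega)\text{ real}),\\
\inf_{c\in\C}\|F-c\|_{L^q(\Omega)}&\le P^a_q(\Omega)\,\|F'\|_{L^1(\Omega)}
&&(F\in\Hol(\Omega)).
\end{align*}
Taking real and imaginary parts gives $P^a_q(\Omega)\le2P_q(\Omega)$. In the rest of the paper, $X\lesssim Y$ and $Y\gtrsim X$ stand for $X\le CY$ with an \emph{absolute} constant $C$.

\begin{theorem}\label{th:sharp}
Let $m\in\N$ and $1\le q\le2$.
\begin{enumerate}
\item If $\Omega$ has finite area and at most $m$ complementary components, then
\[
P_q(\Omega)\lesssim\sqrt{\log(m+1)}\;P^a_q(\Omega).
\]
\item There is a bounded domain $\Omega$ with at most $m$ complementary components such that $P^a_q(\Omega)\lesssim1$ and $P_q(\Omega)\gtrsim\sqrt{\log(m+1)}$.
\end{enumerate}
\end{theorem}

Part a) comes from an isoperimetric inequality which is valid whatever the connectivity. We call $E\subset\Omega$ \emph{admissible} if $E=\{u>t\}$, where $u\in C^\infty(\Omega)$ is real, $t$ is a regular value of $u$, and $\Sigma=\{u=t\}$ has finite length $\ell(E)$. Each component of $\Sigma$ is a closed curve or an open arc. Since $\Sigma$ is a closed submanifold of $\Omega$ of finite length, each open arc tends in both directions to finite points of $\partial\Omega$. We call these points the \emph{ends} of $\Sigma$.

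\begin{theorem}\label{th:iso}
Let $1\le q\le2$, $m\in\N$, and let $\Omega$ be any domain of finite area with $P^a_q(\Omega)<\infty$. If $E$ is admissible and the ends of $\Sigma$ lie in at most $m$ complementary components, then
\[
\min\{|E|,|\Omega\setminus E|\}^{1/q}\lesssim\sqrt{\log(m+1)}\;P^a_q(\Omega)\,\ell(E).
\]
\end{theorem}

Let us describe the proofs and their sources. The examples are made of sieves whose holes are placed according to Kahane's construction of a singular Zygmund measure \cite{Ka}. After $n$ steps of that construction the holes have total length $O(n^{-1/2})$, so a Sobolev function can jump across the sieve at little cost. An analytic function cannot. The holes carry a probability measure whose primitive is uniformly in the Zygmund class, and such measures act boundedly on analytic functions with integrable derivative. This is a form of the duality between $A^1$ and the Bloch space \cite{ACP}. We implement it with an extension of Beurling--Ahlfors type, as in \cite{BA,GS}.

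For Theorem~\ref{th:iso}, duality produces functions of Zygmund type which are locally constant on the complementary components. We must bound their increments along a chain made of such components and of the gaps between them. On a line, this is a question about martingales with bounded increments, a point of view developed by Makarov \cite{Mak}. Our chains need not be rectifiable, and the martingale identity is replaced by two triangle inequalities. Proposition~\ref{prop:chain} shows that these still give the square root estimate of the random walk.

Section~\ref{sec:prelim} collects three standard lemmas. The sieves are built in Section~\ref{sec:example}, where we prove Theorem~\ref{th:example}. Section~\ref{sec:chain} contains the estimate along chains, and Section~\ref{sec:proofs} the proofs of Theorems~\ref{th:sharp} and~\ref{th:iso}. We close with an application to John domains.

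\section{Preliminary results}\label{sec:prelim}

\subsection{Cauchy transforms of bounded functions}
For a function $W$ on a set $X\subset\C$ and distinct $x,y\in X$, put
\[
W[x,y]:=\frac{W(y)-W(x)}{y-x}.
\]
We use the Zygmund type seminorm
\[
\|W\|_{Z(X)}:=\sup\bigl|W[x,y]-W[x,w]\bigr|,
\]
where the supremum runs over $x\in X$ and $y,w\in X\setminus\{x\}$ such that $\frac18\le\frac{|y-x|}{|w-x|}\le8$. It is at most twice the Lipschitz constant of $W$.

If $\beta$ is bounded, measurable, and vanishes off a set of finite area, we write
\[
\CT\beta(w):=\int_\C\frac{\beta(z)}{z-w}\,dA(z)\qquad(w\in\C).
\]

\begin{lemma}\label{le:cauchy}
If $\beta\in L^\infty(\C)$ vanishes off a set $Y$ of finite area, then
\[
|\CT\beta(w)|\le\int_\C\frac{|\beta(z)|}{|z-w|}\,dA(z)\le2\sqrt{\pi|Y|}\,\|\beta\|_\infty
\qquad(w\in\C),
\]
and $\|\CT\beta\|_{Z(\C)}\lesssim\|\beta\|_\infty$.
\end{lemma}

\begin{proof}
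Among sets of given area, the integral of $|z-w|^{-1}$ is largest on a disc centered at $w$. This gives the first estimate. For $V=\CT\beta$ we have
\[
V[x,y]-V[x,w]=\int_\C\frac{(y-w)\,\beta(z)}{(z-x)(z-y)(z-w)}\,dA(z).
\]
Let $t=(y-x)/(w-x)$, with $\frac18\le|t|\le8$. After the substitution $z=x+(w-x)\zeta$, it suffices to bound the $L^1(\C)$ norm of
\[
\frac{t-1}{\zeta(\zeta-t)(\zeta-1)}=\frac{t-1}{t\zeta}+\frac1{t(\zeta-t)}-\frac1{\zeta-1}.
\]
Use the right hand side for $|\zeta|\le16$, and the left hand side, which is $O(|\zeta|^{-3})$, for $|\zeta|>16$.
\end{proof}

\subsection{Two facts on the Poincar\'e constants}
In the next two lemmas, $\Omega$ has finite area and $1\le q\le2$.

\begin{lemma}\label{le:lower}
$|\Omega|^{1/q-1/2}\lesssim P^a_q(\Omega)$.
\end{lemma}

\begin{proof}
Take $F(z)=z$, so that $\|F'\|_{L^1(\Omega)}=|\Omega|$. For every $c\in\C$, we have $|z-c|\ge(|\Omega|/2\pi)^{1/2}$ on a subset of $\Omega$ of area at least $|\Omega|/2$.
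\end{proof}

The following reduction goes back to Maz'ya and to Federer and Fleming; see \cite{Maz}.

\begin{lemma}\label{le:coarea}
If $\min\{|E|,|\Omega\setminus E|\}^{1/q}\le K\ell(E)$ for every admissible set $E$, then $P_q(\Omega)\le K$.
\end{lemma}

\begin{proof}
Since $W^{1,1}_{\rm loc}\subset L^q_{\rm loc}$, the Meyers--Serrin approximation \cite{MS} allows us to assume that $u$ is smooth. We may also assume that $\nabla u\in L^1(\Omega)$ and that $0$ is a median of $u$. By Sard's theorem and the coarea formula, $\{u>t\}$ is admissible for almost every $t$. Minkowski's inequality and the coarea formula give
\[
\|u\|_{L^q(\Omega)}\le\int_0^\infty|\{u>t\}|^{1/q}dt+\int_{-\infty}^0|\{u\le t\}|^{1/q}dt
\le K\|\nabla u\|_{L^1(\Omega)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:example}}\label{sec:example}

The building block is the following sieve.

\begin{proposition}\label{prop:sieve}
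For each $n\in\N$ there is a set $S_n\subset\{\frac12<|z|<\frac32\}$, which is the union of at most $4^n$ pairwise disjoint closed Jordan regions with piecewise analytic boundaries, such that $\Omega_n=D(0,2)\setminus S_n$ is a domain and:
\begin{enumerate}
\item $P^a_2(\Omega_n)\lesssim1$.
\item There is a locally Lipschitz function $u_n$ on $\Omega_n$ such that $u_n=1$ for $|z|\le\frac12$, $u_n=0$ for $|z|\ge1$, and $\|\nabla u_n\|_{L^1(\Omega_n)}\lesssim n^{-1/2}$.
\end{enumerate}
\end{proposition}

\subsection{Kahane's martingale and its extension}
Following \cite{Ka}, we define $1$-periodic functions $w_k:\R\to\{0,1,2,\dots\}$, which are constant on the intervals $[j4^{-k},(j+1)4^{-k})$ of generation $k$. Let $w_0=1$. If $w_k=a>0$ on an interval of generation $k$, then $w_{k+1}$ takes the values
\[
a-1,\quad a+1,\quad a+1,\quad a-1
\]
on its four quarters, in this order. Where $w_k=0$, we put $w_{k+1}=0$.

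The values of $w_k$ on adjacent intervals of generation $k$ differ by at most $2$. This follows by induction: it is clear for two quarters of the same interval, and adjacent intervals with values $a$ and $b$ have adjacent quarters with values $(a-1)_+$ and $(b-1)_+$. Moreover, with respect to Lebesgue measure on $[0,1)$, the sequence $(w_k)$ is a simple random walk started at $1$ and stopped at $0$. By the reflection principle,
\begin{equation}\label{eq:survival}
\bigl|\{x\in[0,1):w_n(x)>0\}\bigr|=2^{-n}\binom n{\lfloor n/2\rfloor}\le n^{-1/2}.
\end{equation}

Let $h_k(x)=\int_0^xw_k$. Since $|w_{k+1}-w_k|\le1$ and this difference has mean zero on each interval of generation $k$, we have $|h_{k+1}-h_k|\le4^{-k}$ and $h_k(x+1)=h_k(x)+1$.

Fix $n\in\N$. We claim that for $x\in\R$ and $0<t\le\frac12$ there is an affine function $L$ such that
\begin{equation}\label{eq:affine}
|h_n-L|\le18\,t\quad\text{on }[x-t,x+t].
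\end{equation}
Choose $j\ge0$ with $4^{-j-1}<2t\le4^{-j}$, and let $k=\min\{j,n\}$. Then $|h_n-h_k|\le2\cdot4^{-j}\le16t$. The interval $(x-t,x+t)$ meets at most two intervals of generation $k$, so $h_k$ is within $2t$ of an affine function there. This proves \eqref{eq:affine}.

Fix once and for all a smooth function $\psi:\R\to\C$, supported in $[-1,1]$, with $\int\psi(s)\,ds=1$ and $\int s\psi(s)\,ds=i$. Define
\[
H(x+iy):=\int_\R h_n(x+ys)\,\psi(s)\,ds.
\]
Then $H$ is Lipschitz on $\C$ and $H(\zeta+1)=H(\zeta)+1$. Let $\Gamma$ be the closed support of $w_n$, and let $y_0=\frac1{20}$.

\begin{lemma}\label{le:extension}
The function $H$ has the following properties:
\begin{enumerate}
\item $H$ is locally constant on $O=\{x+iy:|y|<\dist(x,\Gamma)\}$.
\item $|\overline\partial H(x+iy)|\lesssim1$ for $0<|y|\le y_0$.
\item $|\partial_xH(x\pm iy_0)|\lesssim1$ and $\int_0^1\partial_xH(x\pm iy_0)\,dx=1$.
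\end{enumerate}
\end{lemma}

\begin{proof}
Part a) holds because $h_n$ is constant on each component of $\R\setminus\Gamma$. For b), note that $\chi(s)=(1+is)\psi(s)$ has integral zero. With $L$ as in \eqref{eq:affine} for $t=|y|$, we get
\[
2\overline\partial H(x+iy)=\int_\R(h_n-L)'(x+ys)\,\chi(s)\,ds
=-\frac1y\int_\R(h_n-L)(x+ys)\,\chi'(s)\,ds,
\]
which is bounded by $18\|\chi'\|_{L^1}$. Finally,
\[
|\partial_xH(x\pm iy_0)|\le\frac{\|\psi\|_\infty}{y_0}\int_{x-y_0}^{x+y_0}w_n\le\frac{\|\psi\|_\infty}{y_0},
\]
and the identity in c) follows from $H(\zeta+1)=H(\zeta)+1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sieve}}
In $\R/\Z$, the set $\Gamma$ is a nonempty proper subset made of at most $4^n$ disjoint closed arcs. Let $G$ be its closed $\eta$-neighborhood. We take $\eta>0$ so small that the enlarged arcs remain disjoint and proper, and have total length at most $2n^{-1/2}$; see \eqref{eq:survival}. Put
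\[
\theta(x):=\tfrac1{20}\dist(x,G)\in[0,\tfrac1{40}],
\]
and let $T$ be the closure of $\{x+iy:|y|<\theta(x)\}$. In the cylinder $\C/\Z$, the set $T$ is a union of at most $4^n$ disjoint closed rhombi, and $T\subset O$.

Let $e(\zeta)=e^{2\pi i\zeta}$ and $S_n=e(T)$, so that $S_n\subset\{e^{-\pi/20}\le|z|\le e^{\pi/20}\}$. The domain $\Omega_n$ consists of
\begin{align*}
\Omega^+&:=\{0\}\cup\{e(x+iy):y>\theta(x)\},\\
\Omega^-&:=D(0,2)\cap\{e(x+iy):y<-\theta(x)\},
\end{align*}
and the open arcs of $e(G)$ which join them.

To prove a), let $F\in\Hol(\Omega_n)$ with $\|F'\|_{L^1(\Omega_n)}\le1$. Since $\theta$ is $\frac1{20}$-Lipschitz, radial stretchings map $\Omega^+$ onto $\D$ and $\Omega^-$ onto $\{1<|z|<2\}$ with absolute bi-Lipschitz constants. The classical Sobolev--Poincar\'e inequality on the disc and on the annulus gives $c_\pm\in\C$ such that
\begin{equation}\label{eq:twosides}
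\|F-c_\pm\|_{L^2(\Omega^\pm)}\lesssim1.
\end{equation}
It remains to show that $|c_+-c_-|\lesssim1$. Put $f=F\circ e$ and
\[
I_\pm:=\int_0^1f(x\pm iy_0)\,\partial_xH(x\pm iy_0)\,dx.
\]
The circle $|z|=e^{\mp\pi/10}$ lies in $\Omega^\pm$, at distance at least $\frac1{10}$ from its boundary. So $|F-c_\pm|\lesssim1$ on that circle, by \eqref{eq:twosides} and the mean value property. Lemma~\ref{le:extension} c) then gives $|I_\pm-c_\pm|\lesssim1$.

Now multiply $f$ by a smooth periodic cut-off function which vanishes near $T$ and equals $1$ near the complement of $O$. By Lemma~\ref{le:extension} a), this changes neither $f\,dH$ nor $df\wedge dH=f'\,\overline\partial H\,d\zeta\wedge d\overline\zeta$ off $T$. Stokes' theorem on the part $|y|\le y_0$ of the cylinder and Lemma~\ref{le:extension} b) yield
\[
|I_+-I_-|\le2\int_{([0,1]\times[-y_0,y_0])\setminus T}|f'|\,|\overline\partial H|\,dA
\lesssim\|F'\|_{L^1(\Omega_n)}\le1.
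\]
This proves a).

For b), let $0<\varepsilon<\frac12$, and set $u_n=\min\{1,\dist(\cdot,e(G))/\varepsilon\}$ on $\Omega^+$ and $u_n=0$ on the rest of $\Omega_n$. This function is locally Lipschitz on $\Omega_n$ and takes the required values. Since $e(G)$ consists of at most $4^n$ arcs of total length $O(n^{-1/2})$,
\[
\|\nabla u_n\|_{L^1(\Omega_n)}\le\varepsilon^{-1}\bigl|\{z:\dist(z,e(G))<\varepsilon\}\bigr|\lesssim n^{-1/2}+4^n\varepsilon.
\]
The choice $\varepsilon=4^{-n}n^{-1/2}$ finishes the proof.\qed

\subsection{Assembling the sieves}
For $j\in\N$, let $a_j=1-2^{-j}$, $r_j=2^{-j-3}$ and $n_j=4^{j^2}$. The discs $B_j=D(a_j,2r_j)$ have pairwise disjoint closures in $\D$ and accumulate only at $1$. We prove Theorem~\ref{th:example} for the domain
\[
\Omega:=\D\setminus\bigcup_{j\ge1}(a_j+r_jS_{n_j}).
\]

Let $F\in\Hol(\Omega)$ with $F'\in L^1(\Omega)$. The constant $P^a_2$ is invariant under similarities, so Proposition~\ref{prop:sieve} a) gives $c_j\in\C$ such that
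\begin{equation}\label{eq:local}
\|F-c_j\|_{L^2(\Omega\cap B_j)}\lesssim\|F'\|_{L^1(\Omega\cap B_j)}.
\end{equation}
Choose smooth functions $0\le\chi_j\le1$ which vanish on $D(a_j,\frac32r_j)$, equal $1$ near $\partial B_j$, and satisfy $|\nabla\chi_j|\lesssim1/r_j$. Let $\widetilde F=c_j+\chi_j(F-c_j)$ on $B_j$, and $\widetilde F=F$ off these discs. Then $\widetilde F$ is smooth on all of $\D$. Since $\|\nabla\chi_j\|_{L^2(B_j)}\lesssim1$, the Cauchy--Schwarz inequality and \eqref{eq:local}, summed over $j$, give
\[
\|\nabla\widetilde F\|_{L^1(\D)}+\|F-\widetilde F\|_{L^2(\Omega)}\lesssim\|F'\|_{L^1(\Omega)}.
\]
The estimate in a) follows by applying the Sobolev--Poincar\'e inequality on $\D$ to $\widetilde F$. Hence $J$ sends bounded subsets of its domain in $A^1(\Omega)$ to bounded subsets of $A^2(\Omega)$. These are relatively compact in $A^1(\Omega)$, by Montel's theorem and uniform integrability.

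For b), put $u(z)=2^{j^2}u_{n_j}((z-a_j)/r_j)$ on $\Omega\cap B_j$, and $u=0$ elsewhere. Then $u$ is locally Lipschitz on $\Omega$, and
\[
\int_\Omega|\nabla u|\,dA\lesssim\sum_j2^{j^2}r_jn_j^{-1/2}=\sum_jr_j<\infty,
\qquad
\int_\Omega|u|^s\,dA\gtrsim\sum_j2^{sj^2}r_j^2=\infty
\]
for every $s>0$.\qed

\section{Zygmund functions along chains}\label{sec:chain}

For $a>0$, consider the increasing function
\[
\Phi_a(y):=\frac y{\sqrt{y^2+a}}\qquad(y\ge0).
\]
It is comparable to the probability that Brownian motion started at $y$ stays positive up to time $a$. We use it as a Bellman function, and the next lemma is the inequality for one step. Let $\kappa=3\cdot34^2$.

\begin{lemma}\label{le:bellman}
Let $t_1,\dots,t_r\ge\frac18$ and $y_0,y_1,\dots,y_r\ge0$ satisfy $|y_i-y_{i-1}|\le1$ for $1\le i\le r$, and
\begin{equation}\label{eq:triangles}
\sum_{i=1}^rt_i\ge1,\qquad\sum_{i=1}^rt_iy_i\ge y_0.
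\end{equation}
Then $\sum_{i=1}^rt_i\Phi_a(y_i)\ge\Phi_{a+\kappa}(y_0)$ for every $a>0$.
\end{lemma}

\begin{proof}
We may assume that $y_0>0$. We first reduce to the case where $|y_i-y_0|\le17$ for all $i$. If this fails, let $k+1$ be the first index at which it fails, so that $k\ge17$. It is enough to check that \eqref{eq:triangles} still holds with $k$ in place of $r$, for then the other terms can be dropped. The first inequality is clear. For the second one there are two cases.

If $y_{k+1}>y_0+17$, then $y_i\ge y_0$ for $k-16\le i\le k$. If $y_{k+1}<y_0-17$, then $y_0>17$, so $y_i\ge y_0-i\ge y_0(1-i/17)$ for $1\le i\le17$. In both cases $\sum_{i=1}^ky_i\ge8y_0$, as required.

Now let $p=\sum_{i\ge1}t_iy_i$ and $\mu=p/\sum_{i\ge1}t_i$. Then $p\ge y_0$, $\mu\le p$ and $|y_i-\mu|\le34$. The identity
\[
y^3=\mu^3+3\mu^2(y-\mu)+(y-\mu)^2(y+2\mu)
\]
gives $\sum_{i\ge1}t_iy_i^3\le p(\mu^2+\kappa)$. Apply Jensen's inequality to the convex decreasing function $v\mapsto(v+a)^{-1/2}$, at the points $y_i^2$ and with the weights $t_iy_i/p$. We obtain
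\[
\sum_{i\ge1}t_i\Phi_a(y_i)\ge\frac p{\sqrt{\mu^2+\kappa+a}}\ge\Phi_{a+\kappa}(p)\ge\Phi_{a+\kappa}(y_0).\qedhere
\]
\end{proof}

A \emph{chain} is a finite sequence of points $z_0,\dots,z_n$. Its $j$-th \emph{step} is the pair $(z_{j-1},z_j)$, which has length $|z_j-z_{j-1}|$.

\begin{proposition}\label{prop:chain}
Let $k\in\N$, $M>0$, and let $W:X\to\C$ satisfy $\|W\|_{Z(X)}\le M$. Let $z_0,\dots,z_n$ be a chain in $X$ with $d=|z_n-z_0|>0$, whose steps have length at most $d/(128k)$. Assume that some steps are marked, in such a way that:
\begin{enumerate}
\item The marked steps form at most $k$ blocks of consecutive steps, and their total length is at most $d/4$.
\item $W(z_{j-1})=W(z_j)$ whenever the $j$-th step is not marked.
\end{enumerate}
Then
\[
|W(z)-W(z_0)|\lesssim Md\sqrt{\log(k+1)}\qquad(z\in X,\ |z-z_0|\le d).
\]
\end{proposition}

\begin{proof}
We may take $M=1$. Choose $N\in\N$ with $8k\le2^N<16k$, and let $\varepsilon=2^{-N}d$. All steps have length at most $\varepsilon/8$, and $2k\varepsilon\le d/4$. For an interval of indices $I=[i,j]$ with $z_i\ne z_j$, write
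\[
d_I:=|z_j-z_i|,\qquad s_I:=\bigl|W[z_i,z_j]\bigr|.
\]

If $d_I>\varepsilon$, we subdivide $I$ as follows. Let $i_0=i$. As long as $|z_{i_\nu}-z_j|>d_I/2$, let $i_{\nu+1}$ be the first index after $i_\nu$ with $|z_{i_{\nu+1}}-z_{i_\nu}|\ge d_I/4$. This distance is at most $3d_I/8$, so $|z_{i_{\nu+1}}-z_j|>d_I/8$ and $i_{\nu+1}<j$. As soon as $|z_{i_\nu}-z_j|\le d_I/2$, put $i_{\nu+1}=j$ and stop. We get consecutive intervals $I_\nu=[i_{\nu-1},i_\nu]$, $1\le\nu\le r$, with
\begin{equation}\label{eq:children}
d_I/8\le d_{I_\nu}\le d_I/2.
\end{equation}

Set $t_\nu=d_{I_\nu}/d_I$, $y_0=s_I$ and $y_\nu=s_{I_\nu}$. The intervals $I$ and $I_1$ share an endpoint, and so do $I_\nu$ and $I_{\nu+1}$. Hence \eqref{eq:children} and $\|W\|_{Z(X)}\le1$ give $|y_\nu-y_{\nu-1}|\le1$. The inequalities \eqref{eq:triangles} are the triangle inequalities for the points $z_{i_\nu}$ and for their images under $W$. By Lemma~\ref{le:bellman},
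\begin{equation}\label{eq:onestep}
d_I\,\Phi_{a+\kappa}(s_I)\le\sum_\nu d_{I_\nu}\Phi_a(s_{I_\nu})\qquad(a>0).
\end{equation}
If $d_I\le\varepsilon$, we leave $I$ undivided, and \eqref{eq:onestep} holds trivially.

Start from $[0,n]$ and perform $N$ rounds of subdivision. By \eqref{eq:children}, we end with a partition $\mathcal P$ of $[0,n]$ into intervals with $0<d_I\le\varepsilon$. With $s=s_{[0,n]}$, iteration of \eqref{eq:onestep} gives
\[
d\,\Phi_{(N+1)\kappa}(s)\le\sum_{I\in\mathcal P}d_I\Phi_\kappa(s_I)\le\sum_{I\in\mathcal P,\ s_I\ne0}d_I.
\]
By b), every interval in the last sum contains a marked step. Those which contain only marked steps contribute at most $d/4$. Each of the others contains a marked step next to an unmarked one, so there are at most $2k$ of them, and they contribute at most $2k\varepsilon\le d/4$. Therefore $\Phi_{(N+1)\kappa}(s)\le\frac12$, that is,
\[
s^2\le(N+1)\kappa/3\lesssim\log(k+1).
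\]

Finally, let $z\in X$ with $|z-z_0|\le d$. If $|z-z_0|\ge d/2$, then $|W[z_0,z]|\le s+1$. Otherwise $d/2\le|z-z_n|\le2d$, and $|W[z_n,z]|\le s+1$. In both cases $|W(z)-W(z_0)|\le3(s+1)d$.
\end{proof}

\section{Proofs of Theorems \ref{th:sharp} and \ref{th:iso}}\label{sec:proofs}

In \S\S\ref{sub:circuits}--\ref{sub:iso} we keep the hypotheses of Theorem~\ref{th:iso}, and write $K=P^a_q(\Omega)$ and $\ell=\ell(E)$. For $a,b\in\C\setminus\Omega$, let
\[
R_{a,b}(z):=\frac1{z-b}-\frac1{z-a}.
\]
This function belongs to $A^1(\Omega)$, by Lemma~\ref{le:cauchy}. It has a primitive on $\Omega$ when $a$ and $b$ lie in the same complementary component, because every closed curve in $\Omega$ then winds equally about $a$ and $b$.

\subsection{Decomposition into circuits}\label{sub:circuits}
Orient $\Sigma$ so that $E$ lies to its left, and define
\begin{equation}\label{eq:F}
F(z):=\int_\Sigma\frac{d\zeta}{\zeta-z}-2\pi i\,\one_E(z)\qquad(z\in\Omega\setminus\Sigma).
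\end{equation}
This function is locally integrable on $\Omega$. By Green's formula, both $\int_\Sigma(\zeta-z)^{-1}d\zeta$ and $2\pi i\one_E$ have the measure $-\pi\,d\zeta|_\Sigma$ as distributional $\overline\partial$ derivative in $\Omega$. By Weyl's lemma, $F$ extends analytically to $\Omega$.

Let $a_j$ and $b_j$ be the initial and final ends of the open arcs of $\Sigma$, omitting the arcs with $a_j=b_j$. Then $\sum_j|b_j-a_j|\le\ell$. Differentiating \eqref{eq:F}, and integrating over each component of $\Sigma$, we get
\begin{equation}\label{eq:Fprime}
F'=\sum_jR_{a_j,b_j}.
\end{equation}
The series converges absolutely and locally uniformly on $\Omega$, so the identity holds on all of $\Omega$.

Consider the directed graph whose vertices are the complementary components containing some $a_j$ or $b_j$, with an edge from the component of $a_j$ to that of $b_j$ for each $j$. It has at most $m$ vertices. They are at positive distance from each other, so all but finitely many edges are loops.

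Loops aside, every vertex has as many incoming as outgoing edges. Indeed, let $Q$ be a vertex with $\infty\notin Q$. In a compact Hausdorff space, components and quasicomponents coincide. So $Q$ is contained in a relatively open and closed subset $Q'$ of $\widehat\C\setminus\Omega$ which misses $\infty$ and the other vertices. As $Q'$ is a compact subset of the open set $\Omega\cup Q'$, some cycle in $\Omega$ has winding number $1$ on $Q'$ and $0$ on the rest of $\C\setminus\Omega$. Integrating \eqref{eq:Fprime} over this cycle proves the assertion for $Q$. At most one vertex contains $\infty$, and the assertion for it follows by summing over the others.

Consequently, the edges can be partitioned into directed cycles without repeated vertices, each loop being one such cycle. We call them \emph{circuits}. After relabeling, a circuit $\gamma$ is a list
\begin{equation}\label{eq:circuit}
(a_1,b_1),\dots,(a_k,b_k),\qquad k\le m,
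\end{equation}
in which $b_i$ and $a_{i+1}$ lie in the same complementary component, indices being taken modulo $k$. We put $\ell_\gamma=\sum_{i=1}^k|b_i-a_i|$, so that $\sum_\gamma\ell_\gamma\le\ell$. The function
\[
\sum_{i=1}^kR_{a_i,b_i}=-\sum_{i=1}^kR_{b_i,a_{i+1}}
\]
has a primitive $F_\gamma$ on $\Omega$. We normalize all these primitives to vanish at one fixed point. Then \eqref{eq:Fprime} gives
\begin{equation}\label{eq:Fsum}
F=\text{constant}+\sum_\gamma F_\gamma\quad\text{locally uniformly on }\Omega.
\end{equation}

\subsection{The duality argument}\label{sub:duality}
Let $\lambda$ be the sum of the length measures on all the straight segments $[a_j,b_j]$. Its mass is at most $\ell$. Let $U$ be the union of all discs $D(z,r)$ with
\begin{equation}\label{eq:heavy}
\lambda(D(z,r))\ge r/5.
\end{equation}
In any disjoint family of such discs the radii add up to at most $5\ell$. So Vitali's covering lemma gives $|U|\lesssim\ell^2$, and by Lemma~\ref{le:lower},
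\begin{equation}\label{eq:U}
|U\cap\Omega|^{1/q}\le|U|^{1/2}|\Omega|^{1/q-1/2}\lesssim K\ell.
\end{equation}

Let $\tau$ be any number such that
\begin{equation}\label{eq:tau}
0<\tau<\min\{|E\setminus U|,\,|\Omega\setminus(E\cup U)|\}.
\end{equation}
If there is none, Theorem~\ref{th:iso} already follows from \eqref{eq:U}. Choose sets $E_1\subset E\setminus U$ and $E_2\subset\Omega\setminus(E\cup U)$ of area $\tau$, both contained in a compact connected set $Y\subset\Omega$. The function $\phi=\one_{E_1}-\one_{E_2}$ has integral zero and vanishes on $U$.

By the definition of $K$, the functional $f'\mapsto\int f\phi\,dA$ is well defined on the integrable derivatives of analytic functions, and its norm with respect to $L^1(\Omega)$ is at most
\[
M:=K(2\tau)^{1-1/q}.
\]
By the Hahn--Banach theorem, there is a function $\beta$, vanishing off $\Omega$, such that $\|\beta\|_\infty\le M$ and
\begin{equation}\label{eq:dual}
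\int_\Omega f\phi\,dA=\int_\Omega f'\beta\,dA\qquad(f\in\Hol(\Omega),\ f'\in L^1(\Omega)).
\end{equation}
Let $V=\CT\beta$ and $\Psi=\CT\phi$. Lemma~\ref{le:lower} gives $\tau^{1/2}\le\tau^{1-1/q}|\Omega|^{1/q-1/2}\lesssim M$, so by Lemma~\ref{le:cauchy},
\begin{equation}\label{eq:VPsi}
\|V\|_{Z(\C)}\lesssim M,\qquad\sup_\C|\Psi|\lesssim M.
\end{equation}
Put $\delta_0=\dist(Y,\C\setminus\Omega)>0$.

\begin{lemma}\label{le:potential}
For every open disc $B\subset U$ there is $W:B\to\C$ such that:
\begin{enumerate}
\item $W-V$ is Lipschitz on $B$ with constant $\lesssim M$, and $\|W\|_{Z(B)}\lesssim M$.
\item $W(x)=W(y)$ whenever $x,y\in B$ lie in the same complementary component and $|x-y|<\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi=0$ on $B$, the function $\Psi$ is analytic there. Let $W$ be the sum of $V$ and a primitive of $\Psi$ on $B$. Then a) follows from \eqref{eq:VPsi}.

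Let $x,y$ be as in b), and let $f$ be a primitive of $R_{x,y}$ on $\Omega$. The segment $[x,y]$ misses $Y$, and
\[
f_0(z):=-\int_{[x,y]}\frac{dw}{z-w}
\]
is a primitive of $R_{x,y}$ off this segment. As $Y$ is connected, $f-f_0$ is constant on $Y$. Using \eqref{eq:dual} and $\int\phi\,dA=0$, we obtain
\[
V(y)-V(x)=\int_\Omega R_{x,y}\,\beta\,dA=\int_Yf_0\,\phi\,dA=-\int_{[x,y]}\Psi(w)\,dw.
\]
This says that $W(x)=W(y)$.
\end{proof}

\subsection{The estimate for one circuit}

\begin{proposition}\label{prop:circuit}
Every circuit $\gamma$ satisfies
\[
\Bigl|\int_\Omega F_\gamma\,\phi\,dA\Bigr|\lesssim M\ell_\gamma\sqrt{\log(m+1)}.
\]
\end{proposition}

\begin{proof}
Write $\gamma$ as in \eqref{eq:circuit}, with indices modulo $k$. By \eqref{eq:dual}, the integral equals
\[
\Delta:=\sum_{i=1}^k\bigl(V(b_i)-V(a_i)\bigr).
\]
Let $\ell_0=\min_i|b_i-a_i|>0$ and $\delta=\min\{\delta_0/2,\ell_0/(32k)\}$. Let $B_0$ be a disc containing all the discs $D(a_i,5\ell_\gamma)$.

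We form a closed chain in $\widehat\C$. From $a_i$ to $b_i$ we move along the segment $[a_i,b_i]$, in steps of positive length at most $\delta$ and of total length $|b_i-a_i|$. These are the marked steps. From $b_i$ to $a_{i+1}$ we move through points of the complementary component containing them. This component is a continuum, so the steps can be taken arbitrarily short in the spherical metric. We take them so short that any step with an endpoint in $B_0$ has Euclidean length at most $\delta$.

Fix $i$, and list one full turn of the chain, starting at $a_i$, as $z_0,\dots,z_p$. Thus $z_0=z_p=a_i$. Let $\lambda_j$ be the total length of the marked steps among the first $j$ steps. We look for an index $1\le n\le p$ such that
\begin{equation}\label{eq:stop}
|z_n-z_0|\ge4\lambda_n,
\end{equation}
where the left hand side is infinite if $z_n=\infty$.

Suppose first that, for some $i$, there is no such index. Then the whole chain lies in $B=D(a_i,4\ell_\gamma)\subset B_0$. By convexity $\lambda(B)\ge\ell_\gamma$, so $B\subset U$ by \eqref{eq:heavy}. The function $W$ of Lemma~\ref{le:potential} does not change along unmarked steps. Since the chain is closed, $\sum_{l=1}^k(W(b_l)-W(a_l))=0$. Lemma~\ref{le:potential} a) gives $|\Delta|\lesssim M\ell_\gamma$, and we are done.

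Suppose now that such an index exists for every $i$. Given $i$, let $n$ be the least one. Then $|z_j-z_0|\le4\lambda_j$ for $0\le j<n$. The $n$-th step is not marked, because a marked step of length $t>0$ would give
\[
|z_n-z_0|\le4\lambda_{n-1}+t<4\lambda_n.
\]
Hence the marked steps of $z_0,\dots,z_n$ make up exactly the segments $[a_l,b_l]$ with $i\le l<i+\nu(i)$, for some $1\le\nu(i)\le k$. In particular,
\[
\ell_0\le\lambda_n=\sum_{l=i}^{i+\nu(i)-1}|b_l-a_l|\le\ell_\gamma.
\]
The points $z_0,\dots,z_{n-1}$ lie in $B_0$, so the first $n$ steps have length at most $\delta$. Therefore $d=|z_n-z_0|$ satisfies
\[
4\lambda_n\le d\le4\lambda_n+\delta<5\lambda_n,
\]
and $|z_j-z_0|\le d$ for $0\le j\le n$. The disc $B=D(z_0,5\lambda_n)$ contains $z_0,\dots,z_n$. Thus $\lambda(B)\ge\lambda_n$, and $B\subset U$.

Let $W$ be given by Lemma~\ref{le:potential} for this disc. Since $\lambda_n\le d/4$ and $\delta\le d/(128k)$, Proposition~\ref{prop:chain} applies to $z_0,\dots,z_n$ and gives
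\[
|W(z_j)-W(z_0)|\lesssim M\lambda_n\sqrt{\log(m+1)}\qquad(0\le j\le n).
\]
We use this at the point $b_{i+\nu-1}$, where $1\le\nu\le\nu(i)$. As $W$ does not change along unmarked steps and $W-V$ is Lipschitz with constant $\lesssim M$, we get
\begin{equation}\label{eq:partial}
\Bigl|\sum_{l=i}^{i+\nu-1}\bigl(V(b_l)-V(a_l)\bigr)\Bigr|
\lesssim M\sqrt{\log(m+1)}\sum_{l=i}^{i+\nu(i)-1}|b_l-a_l|.
\end{equation}

Finally, let $i_1=1$ and $i_{s+1}=i_s+\nu(i_s)$, and let $r$ be the last index with $i_r\le k$. Apply \eqref{eq:partial} at $i_s$ with $\nu=\nu(i_s)$ for $s<r$, and at $i_r$ with $\nu=k+1-i_r$. The sums on the left add up to $\Delta$. The ranges of summation on the right are disjoint subsets of $\{1,\dots,2k\}$, so those sums add up to at most $2\ell_\gamma$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th:iso}}\label{sub:iso}
Multiply \eqref{eq:F} by $\phi$ and integrate. Fubini's theorem applies by Lemma~\ref{le:cauchy}, and gives
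\[
\int_\Omega F\phi\,dA=-\int_\Sigma\Psi(\zeta)\,d\zeta-2\pi i\,\tau.
\]
Recall that $\phi$ has integral zero and compact support in $\Omega$. By \eqref{eq:Fsum}, \eqref{eq:VPsi} and Proposition~\ref{prop:circuit},
\[
2\pi\tau\le\ell\sup_\C|\Psi|+\sum_\gamma\Bigl|\int_\Omega F_\gamma\,\phi\,dA\Bigr|\lesssim M\ell\sqrt{\log(m+1)}.
\]
Since $M=K(2\tau)^{1-1/q}$, this means that $\tau^{1/q}\lesssim K\ell\sqrt{\log(m+1)}$. Let $\tau$ increase to the minimum in \eqref{eq:tau}. That minimum is at least $\min\{|E|,|\Omega\setminus E|\}-|U\cap\Omega|$, so \eqref{eq:U} completes the proof.\qed

\subsection{Proof of Theorem \ref{th:sharp}}
For a), we may assume that $P^a_q(\Omega)<\infty$. Theorem~\ref{th:iso} then applies to every admissible set, and Lemma~\ref{le:coarea} gives the result.

For b), a disc will do if $m\le4$. If $m\ge5$, let $n\ge1$ be the largest integer with $4^n+1\le m$. The domain $\Omega_n$ of Proposition~\ref{prop:sieve} has at most $m$ complementary components. By H\"older's inequality, $P^a_q(\Omega_n)\lesssim P^a_2(\Omega_n)\lesssim1$. On the other hand, $u_n=1$ on $D(0,\frac12)$ and $u_n=0$ on $\{\frac32<|z|<2\}$, so $\|u_n-c\|_{L^q(\Omega_n)}\gtrsim1$ for every $c$. Hence
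\[
P_q(\Omega_n)\gtrsim\sqrt n\gtrsim\sqrt{\log(m+1)},
\]
as claimed.\qed

\section{An application to John domains}

A bounded domain $\Omega$ is a \emph{John domain} if there are $z_0\in\Omega$ and $c>0$ with the following property: each point of $\Omega$ is joined to $z_0$ by a curve $\sigma$ in $\Omega$, parametrized by arc length from that point, along which $\dist(\sigma(t),\partial\Omega)\ge ct$. Buckley and Koskela \cite{BK} proved that a bounded simply connected plane domain satisfies $P_2(\Omega)<\infty$ if and only if it is a John domain. Theorem~\ref{th:sharp}, with $m=1$ and $q=2$, turns this into a characterization by analytic functions alone.

\begin{corollary}
A bounded simply connected domain $\Omega$ is a John domain if and only if the integration operator $J$ is bounded from $A^1(\Omega)$ to $A^2(\Omega)$.
\end{corollary}

Every John domain satisfies $P_2(\Omega)<\infty$, whatever its connectivity; see \cite{BK} and the references there. So the domain of Theorem~\ref{th:example} is not a John domain, although $P^a_2(\Omega)<\infty$, and the corollary does not extend to arbitrary bounded domains.

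\end{document}
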